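\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks]{hyperref}
\numberwithin{equation}{section}

\newtheorem{definition}{Definition}[section]
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]

\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Rm}{Rm}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dive}{div}
\newcommand{\A}{\mathcal A}
\newcommand{\Hm}{\mathcal H}
\newcommand{\Col}{\mathcal C}
\newcommand{\R}{\mathbb R}

\title[Boundary estimates under a Ricci bound.]{Boundary estimates for the Ricci flow with bounded Ricci curvature.}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 53E20; Secondary 35K51, 53A10}

\begin{document}

\begin{abstract}
We prove Shi-type estimates up to the boundary for Ricci flows whose boundary has controlled conformal class and mean curvature. Gianniotis obtained such estimates from bounds on the full curvature tensor and on the second fundamental form. We show that a bound on the Ricci curvature is enough. If the boundary data are controlled up to the initial time, we obtain the optimal rate $t^{-j/2}$ for the $j$-th derivative of the curvature. The remaining hypothesis, on the initial boundary injectivity radius, cannot be dropped.

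When the full curvature tensor is bounded, we estimate the second fundamental form in every dimension, with no assumption on the boundary injectivity radius. This answers a question of Gianniotis, who treated dimension three.
\end{abstract}

\maketitle

\section{Introduction.}
Consider a solution $g(t)$, $t\in[0,T]$, of the Ricci flow
$$\frac{\partial}{\partial t}g(t)=-2\Ric(g(t))$$
on a manifold $M$ of dimension $n+1\geq 3$. By the local estimates of Shi \cite{Shi}, a bound on $|\Rm|$ implies that $|\nabla^j\Rm|\leq C_jt^{-j/2}$ in the interior of $M$. We ask what is needed for the same estimates to hold up to the boundary.

Boundary value problems for the Ricci flow have been studied by Shen \cite{Shen}, Cortissoz \cite{Cor}, Pulemotov \cite{Pul} and Chow \cite{Chow}, among others. Following Anderson's work \cite{And08} on Einstein metrics, Gianniotis \cite{G1} proved short time existence when the conformal class of the induced metric $g^T$ and the mean curvature $\Hm$ of $\partial M$ are prescribed. In \cite{G2} he proved a priori estimates for this problem.

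To state them, write $\A$ for the second fundamental form of $\partial M$ and $i_{b,g}$ for the boundary injectivity radius. Roughly speaking, a flow has $\Lambda$-controlled boundary if $g^T(t)$ is conformal and uniformly equivalent to a metric $\gamma(t)$, and $\gamma$ and $\Hm$ obey H\"older bounds of orders $l=m+\alpha$ and $l-1$. See Definition \ref{control}.

\begin{theorem}[{\cite[Theorem 1.2]{G2}}]\label{old}
Let $(M,g(t),\gamma(t))$ be a complete Ricci flow on $[0,T]$ whose boundary is $\Lambda$-controlled in $(0,T]$. If $|\Rm|\leq K$ and $|\A|\leq K$ at all times, and $i_{b,g(0)}\geq i_0$, then $|\nabla^j\Rm|$ and $|\nabla^{j+1}\A|$ are bounded on $[\tau,T]$ in terms of $n,l,\Lambda,K,i_0,\tau,T$, for $\tau>0$ and $1\leq j\leq m-2$.
\end{theorem}

The second fundamental form is not part of the boundary data, so one would like to estimate it instead of assuming that it is bounded. Gianniotis does this in dimension three \cite[Theorem 5.1]{G2}, and leaves higher dimensions open.

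Our main result removes the assumption on $\A$ in every dimension. It also replaces the bound on $\Rm$ by a bound on $\Ric$ near the boundary, and gives the dependence on time. Put $\Col(r)=\{x\in M:\dist_{g(0)}(x,\partial M)<r\}$.

\begin{theorem}\label{main}
Let $(M,g(t),\gamma(t))$ be a complete Ricci flow on $[0,T]$ whose boundary is $\Lambda$-controlled in $(0,T]$. Suppose
\begin{enumerate}
\item $|\Ric(g(t))|\leq K$ in $\Col(i_0)$ for all $t$,
\item $i_{b,g(0)}\geq i_0$.
\end{enumerate}
For each $\theta\in(0,1)$ there is $C=C(n,l,\Lambda,K,i_0,T,\theta)$ such that the following hold for $t\in(0,T]$, where $\Rm$ is estimated in $\Col(\theta i_0)$ and $\A$ on $\partial M$.
\begin{enumerate}
\item[(a)] We have $|\A|\leq Ct^{-1/2}$ and
$$|\nabla^j\Rm|,\ |\nabla^{j+1}\A|\leq Ct^{-1-j/2},\qquad 0\leq j\leq m-2.$$
\item[(b)] If the boundary is $\Lambda$-controlled in $[0,T]$, then
$$|\A|\leq C,\qquad |\Rm|,\ |\nabla\A|\leq C\big(1+\log(T/t)\big),$$
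$$|\nabla^j\Rm|,\ |\nabla^{j+1}\A|\leq Ct^{-j/2},\qquad 1\leq j\leq m-2.$$
\end{enumerate}
If in addition $|\Rm|\leq K$ in $M\times[0,T]$, the estimates hold in all of $M$.
\end{theorem}

Under a bound on the full curvature tensor, the estimate for $\A$ does not even require hypothesis (2).

\begin{theorem}\label{sff}
Let $(M,g(t),\gamma(t))$ be a possibly incomplete Ricci flow with $|\Rm|\leq K$ on $\partial M\times(0,T]$. There is $C=C(n,l,\Lambda,K)$ such that $|\A|\leq C\max\{1,t^{-1/2}\}$ if the boundary is $\Lambda$-controlled in $(0,T]$, and $|\A|\leq C$ if it is $\Lambda$-controlled in $[0,T]$.
\end{theorem}

Together these theorems show that \cite[Theorem 5.1]{G2} holds in all dimensions, with better rates (Corollary \ref{alldim}). Theorem \ref{main} is sharp in three respects. Hypothesis (2) cannot be dropped, even if $\Rm$ and $\A$ are bounded. The rate $t^{-j/2}$ for $\nabla^j\Rm$ is attained. Finally, one cannot take $\theta=1$ in general.

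In the interior, control of the curvature by the Ricci tensor along the flow has been studied by \v Se\v sum \cite{Ses}, by Kotschwar, Munteanu and Wang \cite{KMW}, and by Chen \cite{Chen}. For a single metric with boundary, the closest results are those of Anderson, Katsuda, Kurylev, Lassas and Taylor \cite{AKKLT} and of Knox \cite{Knox}. They assume bounds on the intrinsic curvature of $\partial M$, which already bound $\A$ through the Gauss equation. Here the conformal factor of $g^T$ is only assumed bounded.

The proof of Theorem \ref{main} rests on a condition which involves no derivatives of the metric: a collar of the boundary should be $C^0$-close to a product. We show that this condition bounds the harmonic radius from below. The argument is a blow-up in the style of Anderson \cite{And90}, and uses the boundary conditions in harmonic coordinates from \cite{AKKLT}. The condition holds initially by the Riccati equation, and the Ricci bound preserves it for a fixed time. The harmonic radius bound then restores it at a smaller scale, so that we can iterate. Higher derivatives are estimated from a linear boundary value problem for the Ricci tensor.

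Section \ref{prelim} contains definitions, and Section \ref{estimates} the proof of Theorem \ref{main}. In Section \ref{secsff} we deduce Theorem \ref{sff} from a Liouville theorem for minimal hypersurfaces. The examples are in Section \ref{examples}.

\section{Preliminary definitions.}\label{prelim}
Fix an integer $m\geq4$, $\alpha\in(0,1)$ and $\Lambda\geq2$, and put $l=m+\alpha$. All flows are smooth on $M\times[0,T]$. We take $\A$ with respect to the outward normal and set $\Hm=\tr\A$. The inward unit normal is $N$. The number $i_{b,g}$ is the supremum of those $r$ for which the normal exponential map is a diffeomorphism from $\partial M\times[0,r)$ onto the $r$-neighbourhood of $\partial M$.

Let $B_r\subset\R^{n+1}$ be the ball of radius $r$ about $0$, and put $B_r^+=B_r\cap\{x^0\geq0\}$ and $\Gamma_r=B_r\cap\{x^0=0\}$. The symbol $U_r$ stands for either $B_r$ or $B_r^+$, and conditions on $\Gamma_r$ are to be ignored in the first case. The indices $a,b,c$ run from $1$ to $n$, and the other tensor indices from $0$ to $n$.

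We write $|f|_{s,G}$ for the $C^s$ norm on $G$, understood in the parabolic sense if $G$ lies in space-time. Its seminorm of top order is $[f]_{s,G}$. The scale invariant norm $|f|^*_{s,r}$ is the $C^s$ norm of $f(ry,r^2t)$ on the dilated domain.

To \emph{rescale by $r$ at $(\bar x,\bar t)$} is to replace $g_{ij}$ by $g_{ij}(\bar x+ry,\bar t+r^2t)$, and likewise $\gamma_{ab}$. This multiplies $\Hm$ by $r$ and the components of $\Ric$ by $r^2$.

\begin{definition}\label{control}
Put $\varrho(t)=\Lambda^{-1}\min\{\sqrt t,1\}$. A Ricci flow has $\Lambda$-controlled boundary in $(0,T]$ if there is a smooth family $\gamma(t)$ of metrics on $\partial M$ with the following properties.
\begin{enumerate}
\item $g^T(t)=e^{2u}\gamma(t)$ with $|u|\leq\log\Lambda$.
\item For each $(\bar x,\bar t)\in\partial M\times(0,T]$ and $r=\varrho(\bar t)$ there are coordinates on $\partial M$, centred at $\bar x$ and with range $\Gamma_r$, such that
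$$\Lambda^{-1}\delta\leq\gamma\leq\Lambda\delta,\qquad |\gamma|^*_{l,r}+|\Hm|^*_{l-1,r}\leq\Lambda$$
on $\Gamma_r\times([\bar t-r^2,\bar t\,]\cap(0,T])$.
\end{enumerate}
The boundary is $\Lambda$-controlled in $[0,T]$ if this holds with $\varrho\equiv\Lambda^{-1}$.
\end{definition}

In \cite[Definition 3.1]{G2} the coordinates are also harmonic, and the bounds in (2) involve a second constant. That definition implies the one above after enlarging $\Lambda$. In either case $|\Hm|\leq\Lambda$, and by continuity this holds at $t=0$ too.

For $g^T=e^{2u}\gamma$, the traced Gauss equation reads
\begin{equation}\label{gauss}
\begin{split}
2(n-1)\Delta_\gamma u&+(n-1)(n-2)|du|_\gamma^2\\
&=R_\gamma-e^{2u}\big(R_g-2\Ric(N,N)+\Hm^2-|\A|^2\big).
\end{split}
\end{equation}

\begin{definition}
A smooth metric $g$ on $U_1$ is admissible if $|\Ric|\leq1$ and, on $\Gamma_1$,
\begin{equation}\label{adm}
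g^T=e^{2u}\gamma,\quad |u|\leq\log\Lambda,\quad \Lambda^{-1}\delta\leq\gamma\leq\Lambda\delta,\quad |\gamma|_l+|\Hm|_{l-1}\leq\Lambda.
\end{equation}
It is $L$-regular if $L^{-1}\delta\leq g\leq L\delta$ and $|\partial g|_{\alpha,U_1}\leq L$. It is harmonic if $\Delta_gx^i=0$ for all $i$.
\end{definition}

All three properties are preserved by rescaling to a smaller ball or half ball.

A \emph{chart of radius $r$ at $p$} is a smooth embedding $\phi$ of $U_r$ with $\phi(0)=p$. We use $B_r^+$ exactly when $p$ is a boundary point. In that case we require $\phi|_{\Gamma_r}$ to be a translation in the boundary coordinates in which $\gamma$ is controlled. We write $g_\phi$ for the metric on $U_1$ obtained by rescaling $\phi^*g$ by $r$, and call the chart $L$-regular or harmonic if $g_\phi$ is. For an $L$-regular chart, $\phi(U_{r'})$ contains the metric ball of radius $r'/\sqrt L$ about $p$, for every $r'<r$.

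\section{Boundary estimates.}\label{estimates}

\subsection{Harmonic charts.}
In this subsection the constants depend on $n,l,\Lambda$ and $L$.

\begin{lemma}\label{harm}
An $L$-regular metric on $U_1$ has a $2L$-regular harmonic chart of radius $c>0$ at $0$.
\end{lemma}
\begin{proof}
Fix a smooth compact convex domain $\Omega$ with $U_{1/2}\subset\Omega\subset U_1$. After rescaling by a small $r$ we have $|\partial g|_\alpha\leq Lr$. Solve $\Delta_gy^i=0$ in $\Omega$ with $y^i=x^i$ on $\partial\Omega$. Schauder estimates give $|y-x|_{2+\alpha}\leq Cr$. If $r$ is small, $y-y(0)$ is an embedding whose image contains $U_{1/4}$, and in the boundary case it is the identity on $\Gamma_{1/2}$. Its inverse is the required chart.
\end{proof}

The next estimate is linear in the Ricci tensor. This is what will give the optimal rates.

\begin{lemma}\label{elliptic}
Let $g$ be admissible, $L$-regular and harmonic on $U_1$. Then $|g|_{1+\beta,U_{1/2}}\leq C(\beta)$ for every $\beta\in(0,1)$, and
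\begin{equation}\label{tame}
|g|_{k+2+\alpha,U_{1/2}}\leq C\big(1+|\Ric|_{k+\alpha,U_1}\big),\qquad 0\leq k\leq m-2.
\end{equation}
\end{lemma}
\begin{proof}
In harmonic coordinates $\Delta_g=g^{pq}\partial_p\partial_q$, and
\begin{equation}\label{ricci}
\Delta_gg_{ij}=-2R_{ij}+F_{ij},\qquad \Delta_gg^{ij}=2R^{ij}+\tilde F^{ij},
\end{equation}
where $F$ and $\tilde F$ are quadratic in $\partial g$ with coefficients smooth in $g$. On $\Gamma_1$ we have
\begin{equation}\label{bc}
\begin{gathered}
g_{ab}=e^{2u}\gamma_{ab},\qquad Ng^{00}=2\Hm g^{00},\\
Ng^{0a}=\Hm g^{0a}-\sqrt{g^{00}}\,\Delta_{g^T}x^a+\frac{g^{ai}\partial_ig^{00}}{2\sqrt{g^{00}}}.
\end{gathered}
\end{equation}
The last two identities are from \cite[Section 2]{AKKLT}. They follow by differentiating $g^{0i}=\langle\nabla x^0,\nabla x^i\rangle$ along $N=\nabla x^0/|\nabla x^0|$ and using
$$0=\Delta_gx^i=\nabla^2x^i(N,N)+\Delta_{g^T}x^i-\Hm\,Nx^i.$$
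The metric is a smooth function of $g_{ab}$, $g^{00}$ and $g^{0a}$. We estimate $u$, $g_{ab}$, $g^{00}$ and $g^{0a}$ in this order, shrinking the domain slightly at each step.

The quantities $du$ and $\A$ are bounded, since $g$ is bounded in $C^1$. So \eqref{gauss} bounds $\Delta_\gamma u$, and $g^T$ is bounded in $C^{1+\beta}$. The right-hand sides of \eqref{ricci} are bounded. The $C^{1+\beta}$ estimates for the scalar Dirichlet and Neumann problems now apply in turn to the three conditions \eqref{bc}. This proves the first assertion.

For \eqref{tame}, put $X=1+|\Ric|_{k+\alpha}+|g|_{k+1+\alpha}$. Recall the interpolation inequality
$$|\partial^if\,\partial^{k-i}h|_\alpha\leq C\big(|f|_0|h|_{k+\alpha}+|f|_{k+\alpha}|h|_0\big),\qquad 0\leq i\leq k,$$
and its counterpart for compositions. Since $g$, $\partial g$ and $\Ric$ are bounded, they show that $\Delta_\gamma u$ and the right-hand sides of \eqref{ricci} have $C^{k+\alpha}$ norm at most $CX$. In particular $|g^T|_{k+2+\alpha}\leq CX$.

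Now let $w$ be the next unknown in the list. By the preceding steps its boundary datum in \eqref{bc} has norm at most $CX$, in $C^{k+2+\alpha}$ in the Dirichlet case and in $C^{k+1+\alpha}$ in the Neumann case. Differentiate the equation and the boundary condition $k$ times tangentially. Each commutator term is a product of derivatives of $\partial g$ and $\partial w$, of total order at most $k$ in the equation and $k-1$ in the boundary condition. So their norms in $C^\alpha$ and $C^{1+\alpha}$, respectively, are at most $CX$. Apply the $C^{2+\alpha}$ Schauder estimate \cite[Chapter 6]{GT}, and recover the remaining normal derivatives from the equation. This gives $|w|_{k+2+\alpha}\leq CX$.

Thus $|g|_{k+2+\alpha}\leq CX$ on a smaller domain, and \eqref{tame} follows by induction on $k$.
\end{proof}

\subsection{Controlling the harmonic radius.}
From now on $L=2\Lambda^3$. A \emph{good chart} is a $2L$-regular harmonic chart. The interior case of the next lemma also follows from \cite{And90}. We prove the two cases together.

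\begin{lemma}\label{eps}
There are $\varepsilon,c\in(0,1)$, depending on $n,l,\Lambda$, with the following property. Let $g$ be admissible on $U_1$. Put $\bar g=\delta$ if $U_1=B_1$, and $\bar g=(dx^0)^2+g^T$ if $U_1=B_1^+$. If
$$e^{-\varepsilon}\bar g\leq g\leq e^{\varepsilon}\bar g,$$
then $g$ has a good chart of radius $c$ at $0$.
\end{lemma}
\begin{proof}
Let $\rho(x)$ be the supremum of the radii of $L$-regular charts at $x$. By Lemma \ref{harm} it suffices to bound $\rho(0)$ from below. Suppose that $g_k$ satisfy the hypotheses with $\varepsilon_k\to0$, and that $\rho_k(0)\to0$. The argument is to be read first for $B_1$ and then for $B_1^+$.

\emph{Step 1: rescaling.} Let $Z=B_{1/2}$ in the first case and $Z=\Gamma_{1/2}$ in the second. Using translations as charts, we see that $\inf_Z\rho_k>0$ for each large $k$. Choose $x_k\in Z$ where $\rho_k(x)/(\frac12-|x|)$ is at most twice its infimum over $Z$, and rescale by $\rho_k(x_k)\to0$ at $x_k$. We keep the notation $g_k$.

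The new domains exhaust $\R^{n+1}$ or the half space. We have $\rho_k(0)=1$, and $\rho_k\geq1/4$ on sets which exhaust $\R^{n+1}$ or $\{x^0=0\}$, respectively. Moreover $\Ric(g_k)\to0$ and $\Hm_k\to0$ uniformly.

In the boundary case the charts restrict to translations on the boundary, so $g_k^T$ is bounded in $C^{1+\alpha}$ on unit balls. After passing to a subsequence, $\gamma_k$ tends in $C^2_{loc}$ to a constant metric $\gamma_\infty$, and $u_k$ tends in $C^1_{loc}$ to a bounded function $u$. Hence $g_k$ converges locally uniformly to
$$g_\infty=(dx^0)^2+e^{2u}\gamma_\infty.$$
In the interior case the limit is $g_\infty=\delta$.

For large $k$, any given compact set is covered by sets $\phi(U_{r/4})$, where $\phi$ is a good chart for $g_k$ of radius $r\in[c,1]$. In the interior case, and in a fixed neighbourhood of the boundary, this follows from $\rho_k\geq1/4$ and Lemma \ref{harm}. At the remaining points we apply the interior case of the lemma after a linear change of coordinates. This is possible because the metrics $\bar g_k$ are uniformly Lipschitz.

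Fix $\beta\in(\alpha,1)$. By Lemma \ref{elliptic}, $g_k$ is bounded in $C^{1+\beta}$ on the inner halves of these charts. Their differentials, and the inverses of their differentials, are uniformly bounded.

\emph{Step 2: harmonic functions.} Suppose that $dx^i$ is parallel for $g_\infty$. Fix a large $R$, and let $y_k^i$ be the $g_k$-harmonic function on $U_R$ which equals $x^i$ on the whole boundary of $U_R$. We claim that on $U_{R/2}$
\begin{equation}\label{hess}
y_k^i\to x^i\ \text{ uniformly and in }W^{1,2},\qquad \nabla^2y_k^i\to0\ \text{ in }C^\alpha,
\end{equation}
where H\"older norms are taken in the charts of Step 1.

Since $x^i$ is $g_\infty$-harmonic and $g_k\to g_\infty$ uniformly, testing the equation with $y_k^i-x^i$ gives the convergence in $W^{1,2}$. The functions $y_k^i$ are bounded by $R$, and they are affine on the flat boundary of each chart. So they are bounded in $C^{2+\beta}$ in the charts. It follows that $y_k^i\to x^i$ uniformly, and that $|\nabla y_k^i|^2$ tends uniformly to the constant $g_\infty^{ii}$. For a test function $\psi$ supported in the interior of a chart, Bochner's formula gives
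$$2\int\psi|\nabla^2y_k^i|^2=\int\big(|\nabla y_k^i|^2-g_\infty^{ii}\big)\Delta\psi-2\int\psi\Ric(\nabla y_k^i,\nabla y_k^i)\to0.$$
The Hessians are bounded in $C^\beta$ up to the boundary, so \eqref{hess} follows.

\emph{Step 3: the limit is Euclidean.} In the boundary case apply Step 2 with $i=0$. Since $y_k^0$ vanishes on the boundary,
$$|\A_k|\leq|\nabla^2y_k^0|/|\nabla y_k^0|\to0$$
locally uniformly. Passing to the limit in \eqref{gauss}, we find that $\Delta u+\frac{n-2}{2}|du|^2=0$ weakly on $(\R^n,\gamma_\infty)$. So $e^{(n-2)u/2}$ is harmonic if $n\geq3$, and $u$ is harmonic if $n=2$. As $u$ is bounded, it is constant. Thus in both cases $g_\infty$ has constant coefficients, and $\Lambda^{-3}\delta\leq g_\infty\leq\Lambda^3\delta$.

\emph{Step 4: a larger chart.} Step 2 now applies to every $i$. Put $y_k=(y_k^0,\dots,y_k^n)$. By \eqref{hess}, $\langle\nabla y_k^i,\nabla y_k^j\rangle\to g_\infty^{ij}$ in $C^{1+\alpha}$ in the charts. Together with the $C^{2+\beta}$ bound, this shows that $y_k$ is an embedding on balls of a fixed radius. Since $y_k$ tends uniformly to the identity, it is an embedding of $U_{R/3}$ for large $k$. In the boundary case it is the identity on $\Gamma_{R/3}$, and it maps into the half space by the maximum principle.

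Therefore the image of $y_k-y_k(0)$ contains $U_2$. The inverse map is a chart of radius $2$ at $0$, in which the metric tends to $g_\infty$ in $C^{1+\alpha}$. For large $k$ this chart is $L$-regular, which contradicts $\rho_k(0)=1$.
\end{proof}

\subsection{Smoothing of the Ricci tensor.}
Put $P_r=U_r\times(-r^2,0]$. In the next lemma the coordinates do not depend on time, and they are harmonic only at the final time.

\begin{lemma}\label{parabolic}
There are $\kappa_0\in(0,1)$ and $C$, depending on $n,l,\Lambda$, with the following property. Let $g(t)$ be a Ricci flow on $P_1$ with $g^T(t)=e^{2u}\gamma(t)$. Assume that $g(0)$ is $2L$-regular, harmonic, and admissible with boundary metric $\gamma(0)$. If $\kappa\leq\kappa_0$ and
\begin{equation}\label{kappa}
|\Ric|\leq\kappa\ \text{ in }P_1,\qquad |\partial_t\gamma|_{l-2}+|\partial_t\Hm|_{l-3}\leq\kappa\ \text{ on }\Gamma_1\times(-1,0],
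\end{equation}
then $|\Ric|_{l-2,P_{1/4}}\leq C\kappa$.
\end{lemma}
\begin{proof}
Put $s=l-2>2$ and $S=\Ric$. For small $\kappa_0$, the metrics $g(t)$ and $\gamma(t)$ are uniformly equivalent to $\delta$. We have $\partial_tS=\Delta_LS$, where $\Delta_L$ is the Lichnerowicz Laplacian. The Bianchi identity and the time derivatives of the boundary data give
$$\dive S-\tfrac12d\tr S=0,\qquad \Hm_g'(S)=-\tfrac12\partial_t\Hm,\qquad (S^T)^\circ=-\tfrac12e^{2u}(\partial_t\gamma)^\circ$$
on the boundary. Here $\Hm'_g$ is the linearized mean curvature, and $\circ$ denotes the trace-free part.

These boundary operators satisfy the complementing condition, as shown in \cite[Section 3]{G1}. Indeed, freeze the coefficients and consider a solution $h_{ij}e^{pt+\mathrm i\zeta\cdot x-\mu x^0}$, with $\mu^2=p+|\zeta|^2$ and $\operatorname{Re}\mu>0$. The principal parts of the homogeneous conditions give
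$$h_{ab}=\varphi\delta_{ab},\quad h_{00}=0,\quad 2\mu h_{0a}=(2-n)\mathrm i\zeta_a\varphi,\quad \big(np+2(n-1)|\zeta|^2\big)\varphi=0.$$
Hence $h=0$ whenever $\operatorname{Re}p\geq-|\zeta|^2/2$ and $(p,\zeta)\neq0$.

We use Solonnikov's local Schauder estimate \cite{Sol} for such systems. Suppose that the coefficients of the equation are bounded in $C^{s-2}$, and those of each boundary operator of order $d$ in $C^{s-d}$. Then $|S|_{s,P_{1/2}}$ is at most a constant times the sum of $|S|_{0,P_1}$ and the $C^{s-d}$ norms of the boundary data. In our situation it shows that \eqref{kappa} implies
\begin{equation}\label{sol}
|S|_{s,P_{1/2}}\leq C(L')\kappa\qquad\text{provided that}\quad |g|_{s,P_1}\leq L'.
\end{equation}

To remove the proviso, let $r+20\lambda\leq1$. We claim that
\begin{equation}\label{improve}
|S|^*_{s,\lambda}\leq C_1\text{ on }P_{r+20\lambda}\quad\Longrightarrow\quad |S|^*_{s,\lambda}\leq C(C_1)\kappa\text{ on }P_r.
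\end{equation}
Apply Lemma \ref{elliptic} to $g(0)$ on balls of radius $\lambda$ and half balls of radius $4\lambda$. This gives $|g(0)|^*_{s,\lambda}\leq C$ on $U_{r+10\lambda}$. Since $g(t)=g(0)+2\int_t^0S$ and $|t|\leq1$, we get $|g|^*_{s,\lambda}\leq C$ on $P_{r+10\lambda}$. Now apply \eqref{sol} on cylinders of radius $\lambda$ or $4\lambda$. Rescaling by $\lambda$ multiplies $S$ by $\lambda^2$, and \eqref{kappa} then holds with $\lambda^2\kappa$. This proves \eqref{improve}.

Let $f(r)=[S]_{s,P_r}$ and $\Theta=\sup_{1/2\leq r<3/4}(\frac34-r)^sf(r)$. Suppose that $\Theta>2\cdot40^s$. Choose $r$ with $d^sf(r)\geq\Theta/2$, where $d=\frac34-r$, and put $\lambda=f(r)^{-1/s}$. Then $\lambda<d/40$ and $f(r+d/2)\leq2^{s+1}\lambda^{-s}$. By interpolation with the bound on $|S|$, the hypothesis of \eqref{improve} holds with a uniform $C_1$. Hence $1=\lambda^sf(r)\leq C\kappa_0$, which is false for small $\kappa_0$.

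So $\Theta\leq2\cdot40^s$, and $f(1/2)\leq C$. The lemma follows from \eqref{improve} with $r=1/4$ and $\lambda=1/80$.
\end{proof}

\subsection{Propagation of the collar.}
We now assume the hypotheses of Theorem \ref{main}, and allow constants to depend on the quantities listed there. All embeddings below take values in $\Col(i_0)$. Let $\sigma=\dist_{g(0)}(\cdot,\partial M)$.

\begin{definition}
A metric $g$ is $(\eta,r)$-standard at an interior point $p$ if there is an embedding $\Phi$ of the Euclidean $r$-ball with $\Phi(0)=p$ and $e^{-\eta}\delta\leq\Phi^*g\leq e^\eta\delta$.

It is $(\eta,r)$-standard at $p\in\partial M$ if there is an embedding $\Phi$ of $B_{g^T}(p,r)\times[0,r)$ such that $\Phi(\cdot,0)$ is the identity and
$$e^{-\eta}\big((dx^0)^2+g^T\big)\leq\Phi^*g\leq e^\eta\big((dx^0)^2+g^T\big).$$
\end{definition}

Let $\varepsilon$ be as in Lemma \ref{eps}, and let $r\leq1$. We use three observations.
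\begin{enumerate}
\item[(i)] If $g(t)$ is $(\eta,r)$-standard at $p$, then $g(t')$ is $(\eta+4K|t-t'|,\,e^{-K|t-t'|}r)$-standard at $p$.
\item[(ii)] Let $g(t)$ be $(\varepsilon,r)$-standard at $p$. If $p$ is an interior point, there is a good chart of radius $cr$ at $p$. If $p\in\partial M$ and $t>0$, there is one of radius $c\min\{r,\varrho(t)\}$.
\item[(iii)] A metric with a good chart of radius $r$ at $p$ is $(\eta,c(\eta)r)$-standard at $p$, for every $\eta>0$.
\end{enumerate}
The first follows from the Ricci bound. The second is Lemma \ref{eps} after rescaling, in the boundary coordinates of Definition \ref{control}. For the third, use a linear change of coordinates at an interior point, and $\Phi(y,x^0)=\phi(y+x^0N(0))$ at a boundary point.

\begin{lemma}\label{collar}
For all $t\in[0,T]$, the metric $g(t)$ is $(\varepsilon,c)$-standard at every point of $\partial M$, and $(\varepsilon,c\sigma(p))$-standard at every interior point $p\in\Col(\theta i_0)$.
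\end{lemma}
\begin{proof}
\emph{Step 1: the Riccati equation.} We use a familiar integral bound for the Hessian of a distance function along a geodesic; compare \cite{DW,CN}. Write $g(0)=d\sigma^2+g_\sigma$ on $\partial M\times[0,i_0)$. Along each normal geodesic the function $h=\Delta\sigma$ satisfies $|h(0)|\leq\Lambda$ and
$$h'\leq K-|\nabla^2\sigma|^2\leq K-h^2/n.$$
Since $h$ stays finite on $[0,i_0)$, this implies
$$-\max\Big\{\sqrt{2nK},\frac{2n}{i_0-\sigma}\Big\}\leq h\leq\Lambda+K\sigma.$$
Put $\theta'=(1+\theta)/2$. Then $|h|\leq C$ on $[0,\theta'i_0]$, and so $\int_0^{\theta'i_0}|\nabla^2\sigma|^2d\sigma\leq C$. As $\partial_\sigma g_\sigma=2\nabla^2\sigma$, the Cauchy--Schwarz inequality gives
\begin{equation}\label{holder}
e^{-C_0\sqrt{|\sigma-\sigma'|}}g_{\sigma'}\leq g_\sigma\leq e^{C_0\sqrt{|\sigma-\sigma'|}}g_{\sigma'},\qquad \sigma,\sigma'\in[0,\theta'i_0].
\end{equation}
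In particular $g(0)$ is $(\varepsilon/2,c)$-standard at every boundary point.

\emph{Step 2: iteration in time.} Put $\tau=\min\{T,\varepsilon/(16K)\}$. Suppose that $g(k\tau)$ is $(\varepsilon/2,r)$-standard at $p$. By (i), $g(t)$ is $(\varepsilon,r/2)$-standard at $p$ for $t\in[k\tau,(k+1)\tau]\cap[0,T]$. If $(k+1)\tau\leq T$, then (ii) and (iii) show that $g((k+1)\tau)$ is $(\varepsilon/2,cr)$-standard at $p$, because $\varrho(\tau)\geq c$. The step $\tau$ does not depend on $r$, so a bounded number of steps covers $[0,T]$.

This proves the assertion on $\partial M$. For the interior, it remains to show that $g(0)$ is $(\varepsilon/2,c\sigma(p))$-standard at $p$.

\emph{Step 3: iteration in $\sigma$.} The good charts at time $\tau$ show that the manifold $(\partial M,g^T(\tau))$ is $(\varepsilon/8,c)$-standard everywhere. Since $2K\tau\leq\varepsilon/8$, the manifold $(\partial M,g_0)$ is $(\varepsilon/4,c)$-standard everywhere.

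Fix $0<d\leq(\theta'-\theta)i_0/3$ with $C_0\sqrt{2d}\leq\varepsilon/4$. Suppose that $\sigma_0\leq\theta i_0$ and that $(\partial M,g_{\sigma_0})$ is $(\varepsilon/4,r)$-standard everywhere. By \eqref{holder}, $g(0)$ is $(\varepsilon/2,\min\{r,d,\sigma(p)\})$-standard at each $p$ with $\sigma_0<\sigma(p)\leq\sigma_0+d$.

By (ii) there are then good charts of definite radius at all points of the level set $\{\sigma=\sigma_0+d\}$. The function $\sigma$ has unit gradient and bounded Laplacian, so it is bounded in $C^{1+\alpha}$ on the inner halves of these charts. The level set is therefore locally a graph with uniform $C^{1+\alpha}$ bounds. Hence $(\partial M,g_{\sigma_0+d})$ is $(\varepsilon/4,r')$-standard everywhere, where $r'>0$ depends only on $r$ and the data. A bounded number of steps reaches $\theta i_0$.
\end{proof}

\subsection{Proof of Theorem \ref{main}.}
Fix $t\in(0,T]$ and write $\varrho=\varrho(t)$. In case (a) we have $c\sqrt t\leq\varrho\leq\sqrt t$, and in case (b) we have $\varrho=\Lambda^{-1}$.

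Every $p\in\Col(\theta i_0)$ lies in $\phi(U_{R/4})$ for some good chart $\phi$ of $g(t)$, with radius $R\in[c\varrho,\varrho]$ and $g_\phi$ admissible. Indeed, Lemma \ref{collar} and (ii) give such charts at all boundary points. As $g(t)$ and $g(0)$ are uniformly equivalent, these cover $\Col(c_1\varrho)$ for some $c_1>0$. The same statements give such charts centred at the remaining points.

Put $r=c_2\min\{R,\sqrt t\}$ with $c_2$ small, so that $r\geq c\sqrt t$. Pull the flow back by $\phi$. Consider balls of radius $r$ and half balls of radius $8r$ centred in $U_{R/2}$, and rescale them to unit size at time $t$. By Definition \ref{control}, condition \eqref{kappa} holds with $\kappa=C(r/\varrho)^2$. This is at most $\kappa_0$ if $c_2$ is small. Lemma \ref{parabolic} gives $|\Ric|^*_{l-2,r}\leq C\varrho^{-2}$ on $U_{R/2}$ at time $t$.

With $\mu=r/R\leq1$, this implies $|\Ric(g_\phi)|_{k+\alpha,U_{1/2}}\leq C\mu^{-k-\alpha}$. By \eqref{tame},
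$$|g_\phi|_{k+2+\alpha,U_{1/4}}\leq C\mu^{-k-\alpha},\qquad 0\leq k\leq m-2.$$
Interpolating between $k=j-1$ and $k=j$, we obtain
$$|\partial^{j+2}g_\phi|\leq C\mu^{-j}\quad\text{in }U_{1/4},\qquad 1\leq j\leq m-2.$$
Also $|\partial g_\phi|\leq C$ and $|\partial^2g_\phi|\leq C\mu^{-\alpha}$. In particular $|\partial^ig_\phi|\leq C\mu^{1-i}$ for $1\leq i\leq m$.

The components of $\nabla^j\Rm$ and $\nabla^{j+1}\A$ are sums of terms $F(g)\,\partial^{i_1}g\cdots\partial^{i_q}g$, with positive $i_1,\dots,i_q$ whose sum is $j+2$. For $j\geq1$ each such term of $g_\phi$ is at most $C\mu^{-j}$, whether $q=1$ or $q\geq2$. Scaling back, we find
$$|\A|\leq\frac C\varrho,\qquad |\nabla^j\Rm|,\ |\nabla^{j+1}\A|\leq\frac{C}{R^2r^j}\leq\frac{C}{\varrho^2t^{j/2}},\qquad 1\leq j\leq m-2.$$
When $\mu\geq c$ this also holds for $j=0$. That is so for all $t$ in case (a), and for $t=T$ in case (b).

This proves (a), and all of (b) except the logarithmic bound. For the latter we use the first variation formulas
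$$\partial_t\Rm=\nabla^2\Ric+\Ric*\Rm,\qquad \partial_t\A=N*\nabla\Ric+\Ric(N,N)*\A,$$
written schematically. Differentiating the second along $\partial M$ gives
$$|\partial_t\nabla\A|\leq C\big(|\nabla^2\Ric|+|\A||\nabla\Ric|+(|\nabla\A|+|\A|^2)|\Ric|\big).$$
By the estimates already proved, both $f=|\Rm|$ and $f=|\nabla\A|$ satisfy $|\partial_tf|\leq C/t+Cf$ at each fixed point, and $f(T)\leq C$. Integrating backwards from $T$ gives $f(t)\leq C(1+\log(T/t))$.

Finally, if $|\Rm|\leq K$ everywhere, then Shi's local estimates \cite{Shi} apply on $g(0)$-balls of radius $\theta i_0/2$ centred outside $\Col(\theta i_0)$. \qed

\section{Estimates without a collar.}\label{secsff}
A blow-up at points where $\A$ is large produces a minimal hypersurface of $\R^{n+1}$ which is conformal to $\R^n$, with a bounded subharmonic conformal factor. For $n=2$ such a function is constant, and this is the argument of \cite[Section 5]{G2}. For $n\geq3$ subharmonicity only gives information at infinity, which we combine with the monotonicity formula. Local classifications of conformally flat minimal hypersurfaces can be found in \cite{Bla,RT}; we do not use them.

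\begin{lemma}\label{liouville}
Let $n\geq2$ and let $X:(\R^n,e^{2u}\delta)\to\R^{n+1}$ be a minimal isometric immersion. If $u$ is bounded, then $X$ is totally geodesic.
\end{lemma}
\begin{proof}
By \eqref{gauss}, the volume density $w=e^{nu}$ satisfies
$$\Delta w=nw\Big(\frac{n+2}{2}|du|^2+\frac{e^{2u}|\A|^2}{2(n-1)}\Big),$$
where $\Delta$ and $|du|$ are Euclidean. So its mean $\bar w(R)$ over $\partial\Gamma_R$ is nondecreasing and bounded. Translate and dilate $X$ so that $X(0)=0$ and $\bar w(R)\to1$. Then
\begin{equation}\label{area}
\int_{\Gamma_R}w\,dx\leq\omega_nR^n,
\end{equation}
where $\omega_n$ is the volume of the unit ball. Moreover, as $R\to\infty$,
$$R^{2-n}\int_{\Gamma_R}\big(|du|^2+|\A|^2\big)dx\leq CR^{2-n}\int_{\Gamma_R}\Delta w\,dx\leq C\big(\bar w(2R)-\bar w(R)\big)\to0.$$

The maps $X_R(x)=R^{-1}X(Rx)$ are uniformly Lipschitz. Since $|\partial^2X|\leq C(|du|+|\A|)$, we have $\partial^2X_R\to0$ in $L^2(\Gamma_2)$. So along a sequence $R\to\infty$ they converge on $\Gamma_2$ to a linear map, uniformly and in $W^{1,2}$. The limit is conformal, and its volume density is $\lim\bar w=1$. It is therefore an isometric embedding, and
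$$d_R:=\min_{\partial\Gamma_R}|X|=(1+o(1))R.$$

Let $\nu$ be a unit normal. The boundary of the compact immersed hypersurface $X(\overline{\Gamma_R})$ lies outside $B_{d_R}$. The monotonicity formula \cite[\S17]{Sim} and \eqref{area} give
$$\omega_n+\int_{\Gamma_R\cap\{0<|X|<d_R\}}\frac{\langle X,\nu\rangle^2}{|X|^{n+2}}\,w\,dx\leq\frac{\omega_nR^n}{d_R^{\,n}}\to\omega_n.$$
Hence $\langle X,\nu\rangle\equiv0$. The origin of $\R^n$ was arbitrary, so $\langle X(x)-X(p),\nu(x)\rangle=0$ for all $x$ and $p$. The image of $X$ therefore lies in a hyperplane.
\end{proof}

\begin{proof}[Proof of Theorem \ref{sff}]
Rescale by $\min\{\varrho(t),K^{-1/2}\}$. It suffices to bound $|\A|(0)$ when \eqref{adm} holds and the ambient curvature satisfies $|\Rm|\leq1$ on $\Gamma_1$.

Suppose that $|\A_k|(0)\to\infty$ for a sequence of such metrics. Let $x_k$ maximize $(\frac12-|x|)|\A_k|(x)$ on $\Gamma_{1/2}$, and rescale by $|\A_k|(x_k)^{-1}$ at $x_k$. Then $|\A_k|(0)=1$, and $|\A_k|\leq2$ on balls which exhaust $\R^n$. The ambient curvature tends to zero uniformly there, and $\Hm_k\to0$ in $C^1$. After passing to a subsequence and making a linear change of coordinates, $\gamma_k\to\delta$ in $C^2_{loc}$.

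By \eqref{gauss}, the function $e^{(n-2)u_k/2}$, or $u_k$ if $n=2$, has bounded $\gamma_k$-Laplacian. So $u_k$ is bounded in $W^{2,p}_{loc}$ for every $p<\infty$. The Codazzi equation and its trace show that $\nabla_a(\A_k)_{bc}-\nabla_b(\A_k)_{ac}$ and $\dive\A_k$ tend to zero uniformly. For each fixed $c$, the bounded one-form $(\A_k)_{bc}dx^b$ thus has locally bounded exterior derivative and $\gamma_k$-divergence. By the Calder\'on--Zygmund estimates, $\A_k$ is bounded in $W^{1,p}_{loc}$.

Along a subsequence, $u_k\to u$ in $C^1_{loc}$ and $\A_k\to\A$ locally uniformly. The function $u$ is bounded, $\tr\A=0$ and $|\A|(0)=1$. The pair $(e^{2u}\delta,\A)$ satisfies the Gauss and Codazzi equations of a Euclidean hypersurface in the sense of distributions. Iterating the two elliptic estimates above shows that it is smooth. By Bonnet's theorem it comes from a minimal isometric immersion of $\R^n$ in $\R^{n+1}$. This contradicts Lemma \ref{liouville}.
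\end{proof}

Call a nonconstant geodesic which meets $\partial M$ orthogonally at both ends a \emph{normal chord}.

\begin{corollary}\label{alldim}
Let $g(t)$ be a complete Ricci flow with $|\Rm|\leq K$, whose boundary is compact and $\Lambda$-controlled in $[0,T]$. Assume that $i_{b,g(0)}\geq i_0/\|\A(g(0))\|_\infty$, or that every normal chord of $g(0)$ has length at least $i_0$. Then there is $C=C(n,l,\Lambda,K,i_0,T)$ such that $i_{b,g(t)}\geq C^{-1}$ for all $t$, and the estimates of Theorem \ref{main}(b) hold in all of $M$.
\end{corollary}
\begin{proof}
By Theorem \ref{sff} and continuity, $|\A|\leq C$ on $[0,T]$. So the focal distance of $\partial M$ is bounded below. Since $\partial M$ is compact, $i_{b,g}$ is at least the smaller of the focal distance and half the length of the shortest normal chord. Either assumption therefore gives $i_{b,g(0)}\geq c$, and Theorem \ref{main} applies.

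For $t>0$ its proof provides good charts of definite radius at all boundary points. The Christoffel symbols are bounded in these charts, so $x^0$ increases for a definite length along the normal geodesic from the centre. Hence normal chords of $g(t)$ have length at least $c$, and $i_{b,g(t)}\geq c$.
\end{proof}

\begin{corollary}
In every dimension $n+1\geq3$, the compactness theorem \cite[Theorem 4.1]{G2} for Ricci flows on a time interval $(a,b]$ holds without its assumption on the second fundamental form.
\end{corollary}
\begin{proof}
Theorem \ref{sff} supplies that assumption on $(a',b]$ for every $a'>a$. Apply the theorem on these intervals and take a diagonal subsequence.
\end{proof}

\section{Examples.}\label{examples}
Below, $\mathbb T^n=(\R/2\pi\mathbb Z)^n$.

\subsection{The boundary injectivity radius.}
We construct flows on $[0,1]$, for every $n\geq2$, with $|\Rm|,|\A|\leq K$ and with boundary $\Lambda$-controlled in $[0,1]$. The constants $K$ and $\Lambda$ are fixed, but $|\nabla\Rm|$ is arbitrarily large at $t=1$.

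Let $a,b,V$ be functions of $(\sigma,t)$, and put $\hat g=d\sigma^2+e^{2a}dx^2+e^{2b}dy^2$. With primes for $\partial_\sigma$, the equation $\partial_t\hat g+\mathcal L_{V\partial_\sigma}\hat g=-2\Ric(\hat g)$ is equivalent to
\begin{gather*}
a''=a_t+Va'-a'(a'+b'),\qquad b''=b_t+Vb'-b'(a'+b'),\\
V'=a_t+b_t+V(a'+b')-2a'b'.
\end{gather*}
This is a first order system for $(a,b,a',b',V)$ in Cauchy--Kovalevskaya form with respect to $\sigma$. For $\lambda\in2\pi\mathbb N$ it has an analytic solution near $\{0\}\times[0,1]$ with
$$a=b=V=0,\qquad a'=-b'=\sin\lambda t\qquad\text{at }\sigma=0.$$
The flow of $V\partial_\sigma$ fixes $\sigma=0$. Pull $\hat g$ back by this flow, and take the product with a flat $\mathbb T^{n-2}$. For small $w>0$ we obtain a Ricci flow on $M=[0,w]\times\mathbb T^n$, $t\in[0,1]$.

At $\sigma=0$ we have $g^T=\delta$, $\Hm=0$, $|\A|\leq\sqrt2$ and $a''=b''=0$. The curvature operator is diagonal there, with eigenvalues among $0$ and $\pm\sin^2\lambda t$. For fixed $\lambda$, the induced metric and mean curvature of the other boundary component tend smoothly to $\delta$ and $0$ as $w\to0$. So if $w=w(\lambda)$ is small, the stated bounds hold with $\gamma=g^T$ and with $K,\Lambda$ independent of $\lambda$.

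On the other hand $a'''=\lambda\cos\lambda t+2\sin^3\lambda t$ at $\sigma=0$. The $(\sigma,x)$-plane is parallel along $\partial_\sigma$ and has curvature $-a''-(a')^2$. Hence $|\nabla\Rm|\geq\lambda$ at $\sigma=0$, $t=1$. Thus the assumption on $i_{b,g(0)}$ cannot be removed from Theorem \ref{old} or from Theorem \ref{main}.

\subsection{The rate.}
For $\lambda\in\mathbb N$, consider the Ricci flow on $\mathbb T^1\times\mathbb T^n$ starting from $d\sigma^2+e^{2v}\delta$, where $v=\lambda^{-2}\cos\lambda\sigma$. The initial curvature is bounded independently of $\lambda$. So the flow exists on a fixed interval $[0,T]$, with $|\Rm|\leq K$.

The flow is invariant under $\sigma\mapsto-\sigma$, and under translations and signed permutations of the coordinates of $\mathbb T^n$. Hence $M=[0,\pi]\times\mathbb T^n$ has totally geodesic boundary, and $g^T(t)$ is a multiple of $\delta$ on each component. The hypotheses of Theorem \ref{main}(b) hold uniformly, with $\gamma=\delta$ and $i_0=\pi/2$.

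The initial scalar curvature is $2n\cos\lambda\sigma+O(\lambda^{-2})$. After rescaling by $\lambda^{-1}$, the curvature and each of its derivatives are $O(\lambda^{-2})$ initially, and hence on bounded time intervals. Since $\partial_tR=\Delta R+2|\Ric|^2$, the functions $R(x/\lambda,t/\lambda^2)$ converge smoothly to a bounded solution of the Euclidean heat equation, namely $2ne^{-t}\cos\sigma$. At $t=\lambda^{-2}$, for large $\lambda$, we therefore have $|\nabla^j\Rm|\geq c_jt^{-j/2}$ somewhere in $\Col(\pi/\lambda)$.

\subsection{The width of the collar.}
Consider the region $\{a\leq r\leq1\}$ of the Eguchi--Hanson space with bolt $\{r=a\}$. It is a static Ricci flow in dimension four. As $a\to0$, its boundary data converge smoothly to those of the unit ball in $\R^4/\{\pm1\}$. The boundary injectivity radius is the distance to the bolt, and tends to $1$. Normalize it to equal $1$. Then $\Col(1)$ is the complement of the bolt, and the supremum of the curvature there is of order $a^{-2}$. So Theorem \ref{main} fails for $\theta=1$.

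\begin{remark}
We do not know whether hypothesis (2) of Theorem \ref{main} can be replaced by a lower bound on the volume ratios of all small balls centred on $\partial M$, when only the Ricci curvature is bounded. We also make no claim that the logarithm in Theorem \ref{main}(b) is optimal.
\end{remark}

\end{document}
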